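\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N_0}
\newcommand{\E}{\mathbb E}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\bz}{\boldsymbol z}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\be}{\boldsymbol e}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\dif}{\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

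\title{Cumulant lifting of every order and the failure of joint coefficientwise Hankel-total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhu recently proved that the exponential coefficients of $e^{yK(t)}$ are coefficientwise Hankel-totally positive in $y$ exactly when the shifted cumulants form a Stieltjes moment sequence. We strengthen this criterion in two ways. It holds separately for each order of total positivity, and it extends to convolution powers that are not infinitely divisible, with positivity in the binomial basis. The proof is a short algebraic argument with harmonic polynomials. We then show that the parameters inside $K$ cannot in general be kept as indeterminates. The polynomials counting functional digraphs by cyclic vertices and components are not jointly coefficientwise Hankel-totally positive: an explicit minor of each order $r\ge200$ has a negative coefficient, and positivity in the cycle weight fails for every fixed positive component weight. We also disprove two conjectures of Sokal on forests counted by root descents. The negative results come from comparing the moment densities at opposite values of a parameter.
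\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A sequence of real polynomials is \emph{coefficientwise Hankel-totally positive} if every minor of its Hankel matrix has nonnegative coefficients. For constant polynomials this is the Stieltjes moment property. Many polynomials from enumerative combinatorics have been shown to possess it, mostly through branched continued fractions and production matrices; see P\'etr\'eolle, Sokal and Zhu \cite{PSZ}, Sokal \cite{Sokal} and Zhu \cite{Zhu24,ZhuRiordan}. In \cite{Zhu26}, Zhu introduced a probabilistic method, which lifts the numerical positivity of cumulants to coefficientwise positivity in their intensities. We extend his theorem, and we answer in the negative several of the questions that he left open.

\subsection{Functional digraphs, forests and Sokal's conjectures}

Let $T(t)=\sum_{n\ge1}n^{n-1}t^n/n!$ be the tree function, so that $T=te^T$. Weight the digraph of a map $[n]\to[n]$ by $q$ for each cyclic vertex and by $y$ for each component. The total weight $\psi_n(q,y)$, and the total cycle weight $c_n(q)$ of the connected digraphs, are given by
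\begin{equation}\label{eq:psi}
 \sum_{n\ge0}\psi_n(q,y)\frac{t^n}{n!}=(1-qT(t))^{-y},\qquad
 \sum_{n\ge1}c_n(q)\frac{t^n}{n!}=-\log(1-qT(t)).
\end{equation}
For rooted forests with weight $x$ for each component and $1+w$ for each root descent, the corresponding polynomials satisfy
\begin{equation}\label{eq:sharp}
 \sum_{n\ge0}F_n^\sharp(x,w)\frac{t^n}{n!}=\exp\Bigl(x\,\frac{e^{wT(t)}-1}{w}\Bigr).
\end{equation}
These families were studied in \cite[Section~6]{Sokal}. The best positive result about their Hankel matrices is the following \cite[Theorem~1.3 and Corollary~7.7]{Zhu26}.

\begin{theorem}[\cite{Zhu26}]\label{thm:zhu-trees}
The sequence $(\psi_n(q,y))_{n\ge0}$ is coefficientwise Hankel-totally positive in $y$ for each real $q\ge0$. The sequence $(F_n^\sharp(x,w))_{n\ge0}$ is coefficientwise Hankel-totally positive in $x$ for each real $w\ge-1$.
\end{theorem}

The case $q=1$ settled Conjecture~6.9(b) of \cite{Sokal}. One would like to keep $q$ and $w$ as indeterminates too. The following statements are among the open problems in \cite[Section~9]{Zhu26}. Parts (ii) and (iii) are Conjectures~6.11(b) and~6.12(b) of \cite{Sokal}.

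\begin{conjecture}\label{conj:joint}
The following sequences are coefficientwise Hankel-totally positive jointly in their two variables:
\textup{(i)} $(\psi_n(q,y))_{n\ge0}$;
\textup{(ii)} $(F_n^\sharp(x,w))_{n\ge0}$;
\textup{(iii)} $(F_n^\sharp(x,v-1))_{n\ge0}$.
\end{conjecture}

All three statements are false.

\begin{theorem}[Functional digraphs]\label{thm:digraph}
\leavevmode
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item For every $r\ge200$, the polynomial $\det[c_{i+j+1}(q)]_{i,j=0}^{r-1}$ has a negative coefficient. Hence so does $\det[\psi_{i+j+1}(q,y)]_{i,j=0}^{r-1}$.
\item There is no real $y>0$ for which $(\psi_n(q,y))_{n\ge0}$ is coefficientwise Hankel-totally positive in $q$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Root descents]\label{thm:descents}
The sequence $(F_n^\sharp(w,w))_{n\ge0}$ is not coefficientwise Hankel-totally positive in $w$. Consequently, parts \textup{(ii)} and \textup{(iii)} of Conjecture~\ref{conj:joint} fail.
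\end{theorem}

The mechanism is the same in both theorems. A polynomial $P$ with nonnegative coefficients satisfies $|P(-p)|\le P(p)$ for $p>0$. In our examples, changing the sign of the parameter keeps the rate of decay of the moment density at $+\infty$, but it creates a tail on the negative axis. Even a very light tail makes a large Hankel determinant bigger. Theorem~\ref{thm:obstruction} turns this into a general obstruction.

\subsection{A lifting criterion of every order}

A real sequence is \emph{Hankel-totally positive of order $r$} if all its Hankel minors of order at most $r$ are nonnegative. For $1\le r\le\infty$, let $\cS_r$ be the set of formal series $\sum_{n\ge0}a_nt^n/n!$ whose coefficients $(a_n)$ have this property. Thus $\cS_\infty$ corresponds to the Stieltjes moment sequences.

Fix $m,N\ge0$, series $K_1,\dots,K_m\in t\R[[t]]$ and series $B_1,\dots,B_N\in1+t\R[[t]]$. For $A\in\R[[t]]$, define polynomials $F_n(\by,\bz)$ by
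\begin{equation}\label{eq:family}
 \sum_{n\ge0}F_n(\by,\bz)\frac{t^n}{n!}
 =A(t)\exp\Bigl(\sum_{\ell=1}^my_\ell K_\ell(t)\Bigr)\prod_{h=1}^NB_h(t)^{z_h}.
\end{equation}
We call a polynomial in $\by,\bz$ \emph{positive} if it is a nonnegative linear combination of the products
$\prod_\ell y_\ell^{\alpha_\ell}\prod_h\binom{z_h}{\beta_h}$ with $\alpha\in\N^m$ and $\beta\in\N^N$.
For $N=0$ this is coefficientwise nonnegativity.

\begin{theorem}[Lifting of every order]\label{thm:lifting}
For each $1\le r\le\infty$, the following conditions are equivalent:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item The series $K_1',\dots,K_m'$ and $B_1,\dots,B_N$ belong to $\cS_r$.
\item For every $A\in\cS_r$, all Hankel minors of $(F_n(\by,\bz))_{n\ge0}$ of order at most $r$ are positive polynomials.
\item The conclusion of \textup{(ii)} holds for $A=1$.
\item For $A=1$, all $\by\in[0,\infty)^m$ and all $\bz\in\N^N$, the real sequence $(F_n(\by,\bz))_{n\ge0}$ is Hankel-totally positive of order $r$.
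\end{enumerate}
\end{theorem}

The case $r=\infty$, $N=0$ is the main theorem of \cite[Theorem~1.7]{Zhu26}. Its proof there uses Poisson processes built from representing measures, which need not exist when $r$ is finite. For instance, the case $r=2$ of Theorem~\ref{thm:lifting} shows that log-convexity of a positive sequence $(\kappa_{n+1})_{n\ge0}$ already makes all $2\times2$ Hankel minors of its Bell polynomials coefficientwise nonnegative.

\begin{rem}[The binomial basis]
The factors $B_h$ need not be infinitely divisible, and for them the monomial basis cannot be used. For $B(t)=(1+e^t)/2$, the leading $3\times3$ Hankel determinant of $B(t)^z$ equals
\[
 \frac{z^3-z^2}{32}=\frac3{16}\binom z3+\frac18\binom z2 .
\]
\end{rem}

We retain two ideas from \cite{Zhu26}: the reduction of a minor to a squared Vandermonde times Schur polynomials, and the invariance of the Vandermonde under averaging. The latter is also familiar from non-colliding random walks \cite{KOR}. In place of the Fock and Mecke expansions, we use a cone of polynomials that is preserved by three differential operators. This is an algebraic form of Hoeffding's decomposition \cite{Hoeffding}. Positive semidefinite Hankel blocks have been used in related ways by Fallat, Johnson and Sokal \cite{FJS} and by Shi and Xiao \cite{SX}.

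\subsection{Notation and concepts}

For a series $F=\sum f_nt^n/n!$ and $r$-element sets $I,J\subset\N$, listed increasingly, let $D_{I,J}(F)=\det[f_{i+j}]_{i\in I,j\in J}$. We use the same symbol for the sequence $(f_n)$. In the variables $\bx=(x_1,\dots,x_r)$, put
\[
 a_I(\bx)=\det[x_j^{\,i}]_{i\in I,\,1\le j\le r},\qquad
 \Delta(\bx)=a_{\{0,\dots,r-1\}}(\bx)=\prod_{i<j}(x_j-x_i).
\]
We write $\partial_j=\partial/\partial x_j$, and $\be_j$ is the $j$-th unit vector. If $G$ is a real function on $\R$ with finite absolute moments, then $H_r[G]$ is the leading $r\times r$ Hankel determinant of its moments. Heine's formula reads
\begin{equation}\label{eq:heine}
 H_r[G]=\frac1{r!}\int_{\R^r}\Delta(\bx)^2\prod_{j=1}^rG(x_j)\,\dif\bx .
\end{equation}
Hence $H_r$ is invariant under translation, and $|G_1|\le G_2$ implies $|H_r[G_1]|\le H_r[G_2]$. A function given on $(0,\infty)$ is extended by zero.

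\subsection{Organization of the paper}

Section~\ref{sec:lifting} contains the proof of Theorem~\ref{thm:lifting}. In Section~\ref{sec:connected}, we compute moment densities from the tree function and prove Theorem~\ref{thm:digraph}(i). The general obstruction is established in Section~\ref{sec:obstruction}. In Section~\ref{sec:applications}, we apply it to Theorems~\ref{thm:digraph}(ii) and~\ref{thm:descents}. Section~\ref{sec:final} records some consequences and the questions that remain.

\section{Proof of the lifting theorem}\label{sec:lifting}

Since $\cS_\infty=\bigcap_r\cS_r$ and $\cS_{r+1}\subseteq\cS_r$, it is enough for sufficiency to fix a finite $r$ and treat minors of order exactly $r$.

\subsection{Common tools}

The following facts are classical; see \cite[Chapter~I, Sections~3 and~5]{Macdonald}.

\begin{lemma}[Alternants]\label{lem:schur}
Each quotient $a_I/\Delta$ is a Schur polynomial, and so has nonnegative coefficients. If $e_k$ is an elementary symmetric polynomial, then $e_ka_I$ is a sum of alternants $a_J$ with nonnegative coefficients.
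\end{lemma}

To a series $F=\sum f_nt^n/n!$ we attach two operators on $\R[\bx]$,
\[
 \Pi_F=\prod_{j=1}^rF(\partial_j),\qquad \Sigma_F=\sum_{j=1}^rF(\partial_j).
\]
Let $\langle\cdot\rangle_F$ be the linear functional $u^n\mapsto f_n$. In several variables it acts by $\bu^\nu\mapsto\prod_jf_{\nu_j}$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
 \Pi_FP(\bx)=\langle P(\bx+\bu)\rangle_F,\qquad
 \Sigma_FP(\bx)=\sum_{j=1}^r\langle P(\bx+u\be_j)\rangle_F .
\end{equation}
Expanding both alternants over permutations gives Andr\'eief's identity in the form
\begin{equation}\label{eq:andreief}
 r!\,D_{I,J}(F)=\langle a_I(\bu)a_J(\bu)\rangle_F=\bigl(\Pi_F(a_Ia_J)\bigr)(\boldsymbol0).
\end{equation}

Let $\cH$ be the linear span of $\Delta$ and all its partial derivatives. This is the space of harmonic polynomials of the symmetric group.

\begin{lemma}[Harmonic polynomials]\label{lem:harmonic}
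Every $Q\in\cH$ has degree at most $r-1$ in each variable. If $B(0)=1$ and $K(0)=0$, then $\Pi_BQ=Q$ and $\Sigma_KQ=0$.
\end{lemma}

\begin{proof}
The degree bound is inherited from $\Delta$. The operators $\Pi_B-1$ and $\Sigma_K$ are symmetric and have no constant term. They map $\Delta$ to an alternating polynomial of smaller degree, which must vanish. They also commute with differentiation.
\end{proof}

\subsection{An invariant cone}

Let $\cK$ be the set of finite sums of polynomials $\bx^\gamma Q(\bx)^2$ with $\gamma\in\N^r$ and $Q\in\cH$. It is a convex cone whose elements are nonnegative at the origin. By Lemma~\ref{lem:schur}, it contains every product $a_Ia_J$. Diagonalizing a positive semidefinite matrix $[g_{\nu\nu'}]$, we see that
\begin{equation}\label{eq:psd}
 \bx^\gamma\sum_{\nu,\nu'}g_{\nu\nu'}Q_\nu Q_{\nu'}\in\cK\qquad\text{whenever all }Q_\nu\in\cH.
\end{equation}

\begin{proposition}[Invariance of the cone]\label{prop:cone}
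Let $A,B,K'\in\cS_r$, with $B(0)=1$ and $K(0)=0$. Then each of $\Pi_A$, $\Pi_B-1$ and $\Sigma_K$ maps $\cK$ into itself.
\end{proposition}

\begin{proof}
If $\sum f_nt^n/n!\in\cS_r$, then for each $k\ge0$ the symmetric matrix $[f_{k+i+j}]_{i,j=0}^{r-1}$ has nonnegative principal minors. It is therefore positive semidefinite. Now fix $\gamma\in\N^r$ and $Q\in\cH$. We have
\[
 Q(\bx+\bu)=\sum_{\nu\in\{0,\dots,r-1\}^r}\bu^\nu Q_\nu(\bx),\qquad Q_\nu=\frac{\partial^\nu Q}{\nu!}\in\cH .
\]

\step{Step 1: The operator $\Pi_A$.}
By \eqref{eq:taylor},
\begin{equation}\label{eq:expand}
 \Pi_A(\bx^\gamma Q^2)=\sum_{\mu\le\gamma}\binom\gamma\mu\bx^{\gamma-\mu}
 \sum_{\nu,\nu'}\langle\bu^{\mu+\nu+\nu'}\rangle_A\,Q_\nu Q_{\nu'} .
\end{equation}
For fixed $\mu$, the matrix $[\langle\bu^{\mu+\nu+\nu'}\rangle_A]_{\nu,\nu'}$ is a Kronecker product of $r$ positive semidefinite Hankel blocks. By \eqref{eq:psd}, each term of the outer sum lies in $\cK$.

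\step{Step 2: The operator $\Pi_B-1$.}
Use \eqref{eq:expand} with $B$ in place of $A$. The terms with $\mu\ne\boldsymbol0$ lie in $\cK$, and we subtract $\bx^\gamma Q^2$ from the remaining one. Since $\langle1\rangle_B=1$ and $\langle Q(\bx+\bu)\rangle_B=Q$ by Lemma~\ref{lem:harmonic},
\[
 \langle Q(\bx+\bu)^2\rangle_B-Q^2=\bigl\langle(Q(\bx+\bu)-Q(\bx))^2\bigr\rangle_B
 =\sum_{\nu,\nu'\ne\boldsymbol0}\langle\bu^{\nu+\nu'}\rangle_B\,Q_\nu Q_{\nu'} .
\]
This matrix is a principal submatrix of a positive semidefinite one, so \eqref{eq:psd} applies again.

\step{Step 3: The operator $\Sigma_K$.}
Write $K=\sum_{n\ge1}\kappa_nt^n/n!$. Then
\[
 \Sigma_K(\bx^\gamma Q^2)=\sum_{j=1}^r\sum_{k=0}^{\gamma_j}\binom{\gamma_j}k\bx^{\gamma-k\be_j}
 \bigl\langle u^kQ(\bx+u\be_j)^2\bigr\rangle_K .
\]
For $k\ge1$, the matrix $[\kappa_{k+i+i'}]_{i,i'=0}^{r-1}$ is positive semidefinite because $K'\in\cS_r$. These terms thus lie in $\cK$. For $k=0$, write $Q(\bx+u\be_j)=Q+R_j$, where $R_j=\sum_{i=1}^{r-1}u^iQ_{i\be_j}$. Since $\langle1\rangle_K=0$,
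\[
 \sum_{j=1}^r\langle(Q+R_j)^2\rangle_K
 =2Q\,\Sigma_KQ+\sum_{j=1}^r\sum_{i,i'=1}^{r-1}\kappa_{i+i'}\,Q_{i\be_j}Q_{i'\be_j}.
\]
The first term vanishes by Lemma~\ref{lem:harmonic}. The matrix $[\kappa_{i+i'}]_{i,i'=1}^{r-1}$ is positive semidefinite, and \eqref{eq:psd} completes the proof.
\end{proof}

\subsection{Sufficiency and necessity}

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
Assume (i), let $A\in\cS_r$, and denote the series \eqref{eq:family} by $F$. Then
\[
 \Pi_F=\Pi_A\prod_\ell\exp(y_\ell\Sigma_{K_\ell})\prod_h\Bigl(\sum_{k\ge0}\binom{z_h}k(\Pi_{B_h}-1)^k\Bigr).
\]
On a given polynomial only finitely many terms act nontrivially, because $\Sigma_{K_\ell}$ and $\Pi_{B_h}-1$ lower the degree. By \eqref{eq:andreief}, the coefficient of $\by^\alpha\prod_h\binom{z_h}{\beta_h}$ in $D_{I,J}(F)$ is
\[
 \frac1{r!\,\alpha!}\Bigl(\Pi_A\prod_\ell\Sigma_{K_\ell}^{\alpha_\ell}\prod_h(\Pi_{B_h}-1)^{\beta_h}(a_Ia_J)\Bigr)(\boldsymbol0).
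\]
Proposition~\ref{prop:cone} shows that this is the value at the origin of an element of $\cK$. This proves (ii).

Since $1\in\cS_r$, (ii) implies (iii), and evaluation gives (iv). Finally, assume (iv). The choice $\by=\boldsymbol0$, $\bz=\be_h$ gives $B_h\in\cS_r$. The choice $\by=\varepsilon\be_\ell$, $\bz=\boldsymbol0$ shows that $\varepsilon^{-1}(e^{\varepsilon K_\ell})'\in\cS_r$ for $\varepsilon>0$. As in \cite{Zhu26}, we let $\varepsilon\downarrow0$ in each minor and obtain $K_\ell'\in\cS_r$.
\end{proof}

\begin{rem}[The Hamburger case]
The leading determinant corresponds to $\Delta^2$, for which only $\gamma=\boldsymbol0$ occurs in the proof. Hence $\det[F_{i+j}(\by,\bz)]_{i,j=0}^{r-1}$ is positive as soon as the leading $r\times r$ Hankel blocks of $A$ and the $B_h$, and the leading $(r-1)\times(r-1)$ Hankel blocks of the $K_\ell''$, are positive semidefinite. This gives a truncated form of the positivity assertion in \cite[Theorem~1.8]{Zhu26}.
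\end{rem}

\section{Connected functional digraphs}\label{sec:connected}

\subsection{Moment densities from the tree function}

We recall the mapping properties of $T(t)=-W(-t)$, where $W$ is the principal branch of the Lambert function \cite[Section~4]{CGHJK}. The function $T$ is holomorphic on $\C\setminus[1/e,\infty)$, where $\re T<1$ and $|\im T|<\pi$. It is real and increasing on $(-\infty,1/e)$, and $\im T$ has the sign of $\im t$. As $|t|\to\infty$, we have $T(t)\sim-\log|t|$ uniformly. It extends continuously to both sides of the slit, and
\begin{equation}\label{eq:boundary}
 T(t+i0)=\theta\cot\theta+i\theta\quad\text{at}\quad
 t=t(\theta)=\frac{\theta}{\sin\theta}\,e^{-\theta\cot\theta}\qquad(0\le\theta<\pi).
\end{equation}
The Taylor series $\log(e\,t(\theta))=\theta^2/2+\theta^4/36+\cdots$ has nonnegative coefficients. So $t(\theta)$ is increasing, and
\begin{equation}\label{eq:theta}
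 \theta\le\sqrt{2(et-1)},\qquad \theta\sim\sqrt{2(et-1)}\quad(t\downarrow1/e).
\end{equation}
For $p>0$, we have $\cot\arg(1+pT(t+i0))=1/(p\theta)+\cot\theta$. Therefore
\begin{equation}\label{eq:arg}
 \arg(1+pT(t+i0))\ \text{ increases strictly from $0$ to $\pi$ on $(1/e,\infty)$.}
\end{equation}

We obtain densities by Stieltjes inversion, as is done for functions of $W$ in \cite{KJCB}. Let $F=\sum f_nt^n/n!$ be holomorphic off one or two real half-lines not containing $0$, with $F(\bar t)=\overline{F(t)}$. Suppose that $F=O(\log|t|)$ at infinity, and that $F$ has continuous boundary values apart from possible logarithmic singularities at the endpoints. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
 f_n=\frac{n!}{\pi}\int_{\text{slits}}\im F(t+i0)\,\frac{\dif t}{t^{n+1}}\qquad(n\ge1).
\end{equation}
If $F=h\circ T$ is bounded along $[1/e,\infty)$, or merely has bounded imaginary part there, then that slit contributes $\int_0^\infty X^n\rho_h(X)\,\dif X$, where
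\begin{equation}\label{eq:rho}
 \rho_h(X)=\frac1\pi\int_{1/e}^\infty e^{-tX}\im h(T(t+i0))\,\dif t\qquad(X>0).
\end{equation}

\begin{lemma}[Right tails]\label{lem:tail}
Let $h$ be holomorphic near the curve \eqref{eq:boundary}, bounded on it, and real on the real axis near $1$.
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item If $h'(1)\ne0$, then $\rho_h(X)\sim h'(1)\sqrt{e/(2\pi)}\,X^{-3/2}e^{-X/e}$ as $X\to+\infty$.
\item Suppose that $h$ is holomorphic near the half-plane $\re u\le1$, and that $h$ and $h'$ are bounded on it. Then the exponential coefficients $f_n$ of $h\circ T$ equal $\int_0^\infty X^n\rho_h(X)\,\dif X$ for $n\ge1$, and $|\rho_h(X)|\le CX^{-3/2}e^{-X/e}$ for all $X>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $t\downarrow1/e$, we have $\im h(T(t+i0))\sim h'(1)\theta$. Part (i) follows from \eqref{eq:theta} and Watson's lemma. In (ii), the representation is \eqref{eq:cauchy}. Since $h$ is real on $(-\infty,1]$, we also have $|\im h(T(t+i0))|\le\theta\sup|h'|$. Inserting \eqref{eq:theta} into \eqref{eq:rho} gives the bound.
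\end{proof}

\subsection{An explicit family of counterexamples}

We shall compare our densities with an exponential weight and with a Meixner--Pollaczek weight. Their Hankel determinants are classical, and we recall the short computation.

\begin{lemma}[Two Hankel determinants]\label{lem:explicit}
Let $a,b>0$, $\omega=\pi/(a+b)$ and $\gamma_r=\prod_{k=0}^{r-1}k!^2$. Then
\[
 H_r\bigl[e^{-aX}\mathbf1_{X>0}\bigr]=\gamma_r\,a^{-r^2},\qquad
 H_r\Bigl[\frac1{e^{aX}+e^{-bX}}\Bigr]=\gamma_r\Bigl(\frac{\omega}{\sin\omega a}\Bigr)^{r^2}.
\]
\end{lemma}

\begin{proof}
The moment generating functions are $f(t)=1/(a-t)$ and $f(t)=\omega/\sin(\omega(a-t))$. Both satisfy $(\log f)''=f^2$. By the Desnanot--Jacobi identity, the determinants $\tau_r=\det[f^{(i+j)}]_{i,j=0}^{r-1}$ obey $\tau_{r+1}\tau_{r-1}=\tau_r^2(\log\tau_r)''$, with $\tau_0=1$ and $\tau_1=f$. Induction gives $\tau_r=\gamma_rf^{r^2}$, and we set $t=0$.
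\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}\textup{(i)}]
Put $P_r(q)=\det[c_{i+j+1}(q)]_{i,j=0}^{r-1}$. For $n\ge1$ we have $\psi_n(q,y)=y\,c_n(q)+O(y^2)$. Hence $P_r(q)$ is the coefficient of $y^r$ in $\det[\psi_{i+j+1}(q,y)]_{i,j=0}^{r-1}$. It suffices to prove that $|P_r(-1)|>P_r(1)$ for $r\ge200$.

\step{Step 1: An upper bound at $q=1$.}
Since $\re T<1$, the function $-\log(1-T)$ is holomorphic off $[1/e,\infty)$. On the upper side of the slit its imaginary part lies in $[0,\pi/2]$. By \eqref{eq:cauchy} and \eqref{eq:rho}, we have $c_{n+1}(1)=\int_0^\infty X^nV(X)\,\dif X$ with $0\le V(X)\le\frac12e^{-X/e}$. Lemma~\ref{lem:explicit} gives
\begin{equation}\label{eq:upper}
 P_r(1)\le2^{-r}\gamma_r\,e^{r^2}.
\end{equation}

\step{Step 2: The density at $q=-1$.}
The numbers $-c_n(-1)$ are the exponential coefficients of $\log(1+T)$. As $T(-e)=-1$, this function has a second slit $(-\infty,-e]$, on whose upper side its imaginary part is $\pi$. The contribution of that slit to $-c_{n+1}(-1)$ is
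\[
 (n+1)!\int_{-\infty}^{-e}\frac{\dif t}{t^{n+2}}=\frac{(-1)^nn!}{e^{n+1}}=\int_{-\infty}^0X^ne^{eX}\,\dif X .
\]
Thus $-c_{n+1}(-1)=\int_\R X^nU(X)\,\dif X$, where $U(X)=e^{eX}$ for $X<0$ and
\[
 U(X)=\frac X\pi\int_{1/e}^\infty e^{-tX}\arg(1+T(t+i0))\,\dif t\qquad(X>0).
\]
In particular $U$ is positive, and $|P_r(-1)|=H_r[U]$.

\step{Step 3: A lower bound at $q=-1$.}
Take $a=0.37$ and $b=2.72$. Then $b>e$ and $a>t(1/10)=0.3697\ldots$. At $\theta=1/10$, the cotangent of the argument is $10+\cot(1/10)<20$. By \eqref{eq:arg}, the argument exceeds $\arctan(1/20)>\pi/63$ for all $t\ge a$. So $U(X)\ge e^{-aX}/63$ for $X>0$, and $U(X)\ge e^{bX}$ for $X<0$. On the whole line, $U(X)\ge\frac1{63}(e^{aX}+e^{-bX})^{-1}$, and Lemma~\ref{lem:explicit} gives
\begin{equation}\label{eq:lower}
 |P_r(-1)|\ge63^{-r}\gamma_r\Bigl(\frac{\omega}{\sin\omega a}\Bigr)^{r^2}.
\end{equation}

\step{Step 4: Comparison.}
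Here $\phi:=\omega a=0.37\pi/3.09>0.376$. Using $\phi/\sin\phi\ge1+\phi^2/6$, we find
\[
 \frac{\omega}{e\sin\omega a}=\frac1{ea}\cdot\frac{\phi}{\sin\phi}>\frac{1.02356}{1.00577}>1.0176 .
\]
The quotient of the right sides of \eqref{eq:lower} and \eqref{eq:upper} therefore exceeds $(1.0176^r/31.5)^r$. Since $1.0176^{200}>32$, it is greater than $1$ for all $r\ge200$.
\end{proof}

\section{An obstruction to coefficientwise positivity}\label{sec:obstruction}

In the remaining cases the densities may change sign, and the left tail may decay faster than any exponential. The next theorem requires no lower bound on that tail.

\begin{theorem}[Two-sided obstruction]\label{thm:obstruction}
Let $m_n(q)\in\R[q]$ for $n\ge0$, and let $p>0$. Suppose that
\[
 m_n(p)=\int_0^\infty X^nV(X)\,\dif X,\qquad m_n(-p)=\int_\R X^nU(X)\,\dif X\qquad(n\ge0),
\]
with real functions $U,V$ and absolutely convergent integrals. Suppose also that, for some $\sigma>-1$ and $\tau,c,C>0$:
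\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item $|V(X)|\le CX^\sigma e^{-\tau X}$ for all $X>0$;
\item $|U(X)|\ge cX^\sigma e^{-\tau X}$ for all large positive $X$;
\item $U$ is continuous and nonzero outside a finite subset of $\R$.
\end{enumerate}
Then, for every sufficiently large $r$, some Hankel minor of $(m_n(q))_{n\ge0}$ of order $r$ has a negative coefficient.
\end{theorem}

\begin{proof}
Let $\xi_1,\dots,\xi_d$ be the points at which $U$ changes sign, and put
\[
 \chi(X)=\pm X^2\prod_{k=1}^d(X-\xi_k),\qquad \chi^+(X)=X^2\prod_{k=1}^d(X+|\xi_k|).
\]
We choose the sign so that $\chi U>0$ outside a finite set. Let $\alpha=d+2+\sigma>0$ and $L(X)=X^\alpha e^{-\tau X}\mathbf1_{X>0}$.

\step{Step 1: A consequence of coefficientwise positivity.}
Suppose that all Hankel minors of order $r$ have nonnegative coefficients. Then $|D_{I,J}(m(-p))|\le D_{I,J}(m(p))$ for all $r$-element sets $I,J$. Since $\prod_j(x_j-\xi)=\sum_k(-\xi)^{r-k}e_k(\bx)$, Lemma~\ref{lem:schur} gives finite expansions
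\[
 \Delta\prod_j\chi(x_j)=\sum_J\eta_Ja_J,\qquad
 \Delta\prod_j\chi^+(x_j)=\sum_J\eta_J^+a_J,\qquad |\eta_J|\le\eta_J^+ .
\]
With $I=\{0,\dots,r-1\}$, formulas \eqref{eq:heine} and \eqref{eq:andreief} yield
\[
 H_r[\chi U]=\sum_J\eta_JD_{I,J}(m(-p))\le\sum_J\eta_J^+D_{I,J}(m(p))=H_r[\chi^+V].
\]
By (a), we have $|\chi^+(X)V(X)|\le C_1L(X+1)$ for a constant $C_1$. Translation invariance now gives
\begin{equation}\label{eq:necessary}
 H_r[\chi U]\le C_1^r\,H_r[L].
\end{equation}
The constant $C_1$ is independent of $r$. We show that \eqref{eq:necessary} is false for all large $r$.

\step{Step 2: Moving mass to the negative axis.}
By (b) and (c), there are $X_0<0<X_1$ and $c_1>0$ such that $\chi U$ is continuous and positive on $(-\infty,X_0]$, and $\chi U\ge c_1L$ on $[X_1,\infty)$. Choose $R>0$ so large that
\[
 C_2:=c_12^{-\alpha}e^{\tau(R-X_1)}>C_1 .
\]
Define $\Phi$ on $(0,\infty)$ by
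\[
 \Phi(X)=\begin{cases}X-R+X_0,&0<X\le R,\\ X-R+X_1,&X>R.\end{cases}
\]
This map is injective, preserves Lebesgue measure, and does not decrease distances. Restrict the nonnegative integral \eqref{eq:heine} for $\chi U$ to the image of $\Phi$ in each coordinate. We obtain
\[
 H_r[\chi U]\ge H_r[(\chi U)\circ\Phi]=H_r[L]\;\E\prod_{j=1}^rg(x_j),\qquad g=\frac{(\chi U)\circ\Phi}{L}.
\]
Here $\E$ refers to the probability density proportional to $\Delta(\bx)^2\prod_jL(x_j)$.

For $X\ge2R$ we have $\Phi(X)\ge X/2$, and so $g(X)\ge C_2$. On $(0,2R)$, the numerator of $g$ is bounded below by a positive constant, while $L$ is bounded and tends to $0$ at the origin. Hence there are $\delta,M>0$, independent of $r$, such that
\[
 \log g\ge\log C_2-M\,\mathbf1_{[\delta,2R]}\qquad\text{on }(0,\infty).
\]

\step{Step 3: Few points lie in a fixed interval.}
Let $\ell_n$ be the orthonormal polynomials for $L$, which are rescaled Laguerre polynomials. The expected number of points $x_j$ in $[\delta,2R]$ is $\int_\delta^{2R}L\sum_{n<r}\ell_n^2$. By Fej\'er's formula \cite[Theorem~8.22.1]{Szego}, $L_n^{(\alpha)}(X)=O(n^{\alpha/2-1/4})$ uniformly on compact subsets of $(0,\infty)$. Its squared norm is $\Gamma(n+\alpha+1)/n!\sim n^\alpha$. Thus $\ell_n^2=O(n^{-1/2})$ on $[\delta,2R]$, and the expected number is $O(\sqrt r)$. Jensen's inequality gives
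\[
 \log\frac{H_r[\chi U]}{H_r[L]}\ge r\log C_2-O(\sqrt r).
\]
Since $C_2>C_1$, this contradicts \eqref{eq:necessary} for all large $r$.
\end{proof}

\section{Fixed component weights and root descents}\label{sec:applications}

We apply Theorem~\ref{thm:obstruction} twice, with $\sigma=-1/2$ and $\tau=1/e$. Each time we use the once-shifted sequence, which multiplies the density by $X$.

\subsection{Functional digraphs with a fixed component weight}

\begin{proof}[Proof of Theorem~\ref{thm:digraph}\textup{(ii)}]
Fix $y>0$, and take $m_n(q)=\psi_{n+1}(q,y)$ and $p=1/2$. Lemma~\ref{lem:tail}(ii), applied to $(1-u/2)^{-y}$, gives a function $V$ satisfying (a).

\step{Step 1: The density at $q=-1/2$.}
Let $h(u)=(1+u/2)^{-y}$ and $F=h\circ T$. Put $t_0=2e^2$, so that $T(-t_0)=-2$. The function $F$ is holomorphic off $(-\infty,-t_0]\cup[1/e,\infty)$ and tends to $0$ at infinity. Let $\mathcal L$ be the loop at distance $1$ from the left slit, oriented counterclockwise around it. We use Cauchy's formula with this loop, together with the identity $\int_{-\infty}^0X^ne^{-tX}\dif X=-n!\,t^{-n-1}$ for $\re t<0$. This gives $\psi_n(-1/2,y)=\int_\R X^n\rho(X)\,\dif X$ for $n\ge1$, where $\rho=\rho_h$ on $(0,\infty)$ and
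\[
 \rho(X)=\frac1{2\pi i}\int_{\mathcal L}F(t)e^{-tX}\,\dif t\qquad(X<0).
\]
All integrals converge absolutely, because $\int_{\mathcal L}|F(t)|\,|\re t|^{-n-1}|\dif t|<\infty$. Put $U=X\rho$. It is real, and continuous away from $0$. Since $h'(1)\ne0$, Lemma~\ref{lem:tail}(i) gives (b). It remains to show that $\rho$ has finitely many zeros.

\step{Step 2: Zeros on the positive axis.}
We have $\im F(t+i0)=-|F|\sin\bigl(y\arg(1+T/2)\bigr)$. By \eqref{eq:arg}, this function changes sign at only finitely many points $t_1,\dots,t_k$. Applying $\prod_i(\dif/\dif X+t_i)$ to \eqref{eq:rho} multiplies the integrand by $\prod_i(t_i-t)$, so the result has no zero. Each factor equals $e^{-t_iX}\circ(\dif/\dif X)\circ e^{t_iX}$. By Rolle's theorem, $\rho$ has at most $k$ positive zeros.

\step{Step 3: Zeros on the negative axis.}
For $Y>0$, put
\[
 \Lambda(Y)=e^{t_0Y}\rho(-Y)=\frac1{2\pi i}\int_{\mathcal L}F(t)e^{(t+t_0)Y}\,\dif t .
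\]
Near $-t_0$, the function $F$ is $(t+t_0)^{-y}$ times a nonvanishing holomorphic function. If $y$ is an integer, then $F$ has only a pole there, and $\Lambda$ is a polynomial of degree exactly $y-1$. Otherwise, let $k=\lfloor y\rfloor$. After $k$ differentiations the singularity is integrable, and we may collapse the loop onto the slit:
\[
 \Lambda^{(k)}(Y)=(-1)^k\frac{\sin\pi y}{\pi}\int_0^\infty s^k\,\bigl|1+T(-t_0-s)/2\bigr|^{-y}e^{-sY}\,\dif s\ne0 .
\]
So $\Lambda$ has at most $k$ zeros. This verifies (c), and Theorem~\ref{thm:obstruction} applies.
\end{proof}

\subsection{Forests by root descents}

\begin{proof}[Proof of Theorem~\ref{thm:descents}]
Part (iii) of Conjecture~\ref{conj:joint} implies part (ii) on putting $v=w+1$. Part (ii) implies positivity of the specialization $x=w$. We therefore need only treat that specialization, whose generating function is $\exp(e^{wT}-1)$.

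Take $m_n(w)=F_{n+1}^\sharp(w,w)$ and $p=5/4$. Lemma~\ref{lem:tail}(ii), applied to $\exp(e^{pu}-1)$, gives (a). For $w=-p$, put
\[
 h(u)=\exp(e^{-pu}-1),\qquad \varphi(s)=e^{pW(s)},\qquad F(t)=h(T(t))=e^{\varphi(-t)-1}.
\]

\step{Step 1: The density at $w=-p$ is entire.}
Since $e^{W(s)}=s/W(s)$ and $W(s)\sim\log|s|$, we have
\[
 \varphi(s)=(1+o(1))\,s^p(\log|s|)^{-p}\qquad(|s|\to\infty,\ |\arg s|\le\pi).
\]
Fix $\lambda\in\R$, and let $s=-t$ with $\re t\ge-\lambda$ and $|t|\to\infty$. Then $p|\arg s|$ lies in $[5\pi/8-o(1),5\pi/4]$, where the cosine is negative and bounded away from zero. Hence
\begin{equation}\label{eq:decay}
 |F(t)|\le\exp(-|t|^{9/8})\qquad(\re t\ge-\lambda,\ |t|\text{ large}),
\end{equation}
including on both sides of the slit. It follows that
\[
 \rho(X)=\frac1{2\pi i}\int_{-\lambda-i\infty}^{-\lambda+i\infty}F(t)e^{-tX}\,\dif t
\]
is an entire function of $X$ that does not depend on $\lambda>-1/e$. The choices $\lambda=\pm1/4$ show that $\rho(X)=O(e^{-|X|/4})$ on $\R$. By Fourier inversion, the moments of $\rho$ are the exponential coefficients of $F$.

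By \eqref{eq:decay}, we may fold the line of integration onto the slit. Thus $\rho=\rho_h$ on $(0,\infty)$, and in particular $\rho$ is real on $\R$. Since $h'(1)\ne0$, Lemma~\ref{lem:tail}(i) shows that $U=X\rho$ satisfies (b). To obtain (c), it now suffices to prove that $\rho(-Y)\ne0$ for large $Y$. Indeed, the real zeros of the entire function $\rho$ then lie in a bounded interval.

\step{Step 2: Estimates for the phase.}
From $W'=e^{-W}/(1+W)$, we obtain $\varphi'=pe^{(p-1)W}/(1+W)$ and
\begin{equation}\label{eq:second}
 \varphi''(s)=pe^{(p-2)W}\,\frac{(p-1)(1+W)-1}{(1+W)^3}
 =(1+o(1))\,p(p-1)\,s^{p-2}(\log|s|)^{-p}.
\end{equation}
In the right half-plane, therefore, $|\arg\varphi''(s)|\le3\pi/8+o(1)$ as $|s|\to\infty$. So there is $c_0>0$ such that, for all large real $\lambda$,
\begin{equation}\label{eq:convex}
 \re\varphi''(\lambda+i\xi)\ge0\quad(\xi\in\R),\qquad
 \re\varphi''(\lambda+i\xi)\ge c_0\varphi''(\lambda)>0\quad(|\xi|\le\lambda).
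\end{equation}
Moreover, $\varphi'(\lambda)$ increases to infinity, and $\lambda^2\varphi''(\lambda)\to\infty$.

\step{Step 3: The left tail has constant sign.}
For large $Y$, choose the large $\lambda$ with $\varphi'(\lambda)=Y$. Then
\[
 \rho(-Y)=\frac{e^{\varphi(\lambda)-\lambda Y-1}}{2\pi}\int_\R e^{E(\eta)}\,\dif\eta,\qquad
 E(\eta)=-\int_0^\eta(\eta-\xi)\,\varphi''(\lambda+i\xi)\,\dif\xi .
\]
Substitute $\eta=v/\sqrt{\varphi''(\lambda)}$ and let $Y\to\infty$. For fixed $v$ we have $\eta=o(\lambda)$, so $E(\eta)\to-v^2/2$ by \eqref{eq:second}. By \eqref{eq:convex}, for large $Y$,
\[
 \re E(\eta)\le-\frac{c_0}2\varphi''(\lambda)\,|\eta|\min(|\eta|,\lambda)\le-\frac{c_0}2\min(v^2,|v|).
\]
Dominated convergence gives
\[
 \rho(-Y)\sim\frac{e^{\varphi(\lambda)-\lambda Y-1}}{\sqrt{2\pi\varphi''(\lambda)}}>0 .
\]
This proves (c), and Theorem~\ref{thm:obstruction} applies.
\end{proof}

\section{Some final remarks}\label{sec:final}

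The negative results rule out three natural extensions of the known theory.

First, Theorem~\ref{thm:lifting} has no analogue in which the cumulants are only assumed to be coefficientwise Hankel-totally positive. The shifted cumulants of $(e^{wT}-1)/w$ are $(n+1+w)^n$. They are coefficientwise Hankel-totally positive in $w$, because the forest polynomials $w(w+n)^{n-1}$ are \cite[Theorem~1.2(b)]{Sokal}. Yet their lift \eqref{eq:sharp} is not.

Second, termwise multiplication by $n!$ does not preserve coefficientwise Hankel-total positivity. The ordinary coefficients of $1/(1-qT)$ have this property in $q$ by \cite[Theorem~4.2]{ZhuRiordan}, recalled in \cite[Lemma~6.3]{Zhu26}. Multiplying by $n!$ gives the ordered-forest polynomials $\psi_n(q,1)$, to which Theorem~\ref{thm:digraph}(ii) applies.

Third, the equation parameters in \cite[Theorems~6.4 and~6.7]{Zhu26} cannot in general be retained as indeterminates, which answers another question of \cite[Section~9]{Zhu26}. The series $S(t)=T(ct)/c$ solves both $S=te^{cS}$ and $S'=e^{cS}/(1-cS)$, whose defining functions are P\'olya frequency series. The exponential coefficients of $(1-S)^{-y}$ are $c^n\psi_n(1/c,y)$. Their Hankel minors have the same coefficients as those of $\psi_n(q,y)$, in reverse order.

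We have not determined the least order at which joint positivity fails, and we do not claim that $200$ is optimal. We have also not settled Sokal's joint conjecture for the Schl\"afli--Gessel--Seo polynomials \cite[Conjecture~6.1(b),(c)]{Sokal}. Changing the sign of a shape parameter in that family moves the dominant singularity of the generating function, whereas Theorem~\ref{thm:obstruction} needs the two right tails to decay at the same rate.

\end{document}
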